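# A short proof of exponential spreading for the Fisher–KPP equation with doubly nonlinear fast diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audrito and Vázquez proved that solutions of $u_t=\Delta_pu^m+f(u)$ in the fast diffusion range spread at an explicit exponential rate. For $f(u)=u(1-u)$ they also located every level set up to a constant factor. We derive both results from one explicit formula and one scalar ODE. The main step is a single comparison with a subsolution of fixed width. The method also locates the level sets for every concave $f$, and shows exactly when the purely exponential level set bounds hold.

## 1. Results

Let $N\ge1$, $m>0$ and $p>1$ satisfy
$$0<\gamma:=1-m(p-1)<p/N .$$
(Our $\gamma$ is the $\widehat\gamma$ of [AV].) Write $F(\xi)=|\xi|^{p-2}\xi$ and $\Delta_pv=\operatorname{div}F(\nabla v)$, and consider
$$u_t=\Delta_pu^m+f(u)\quad\text{in }\mathbb R^N\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{1}$$
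The reaction $f\in C^1([0,1])$ is concave, with $f(0)=f(1)=0$ and $f>0$ on $(0,1)$. Put
$$k=p/\gamma>N,\qquad \lambda=f'(0)>0,\qquad \sigma_*=\lambda/k .$$
The datum $u_0$ is measurable and not zero a.e., and it satisfies $0\le u_0\le 1$ and $u_0(x)\le C|x|^{-k}$.

As in [AV], $u$ is the weak solution of (1). It takes values in $[0,1]$ and is continuous for $t>0$. The definition is recalled in the Appendix.

**Theorem A** ([AV, Theorems 1.1, 1.3 and 1.4]).

1. *If $\sigma>\sigma_*$, then $u\to0$ uniformly in $\{|x|\ge e^{\sigma t}\}$ as $t\to\infty$.*
2. *If $\sigma<\sigma_*$, then $u\to1$ uniformly in $\{|x|\le e^{\sigma t}\}$ as $t\to\infty$.*
3. *Let $f(u)=u(1-u)$. For every $\omega\in(0,1)$ there is $C_\omega>0$ such that, for all large $t$,*
$$u(x,t)>\omega\ \text{ if }|x|<C_\omega^{-1}e^{\sigma_*t},\qquad u(x,t)<\omega\ \text{ if }|x|>C_\omega e^{\sigma_*t}. \tag{2}$$

### Previous work

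King and McCabe [KM] found the exponential rate for $p=2$ by formal asymptotics. Alfaro and Giletti [AG] treat $N=1$, $p=2$ and front-like data, with an arbitrarily small loss in the exponent.

The only proof of the full Theorem A that I know is that of [AV]. After a tail estimate, it obtains the lower bounds in three stages.

- An iteration in time, adapted from Cabré and Roquejoffre [CR], propagates a small level (§4 of [AV]).
- A second argument raises that level to $1$. It uses self-similar solutions of the $p$-Laplacian equation with growing data, and a maximum principle in non-cylindrical domains (§§5, 7, 8).
- For part 3, a further subsolution is built on top of part 2, with separate cases $\gamma\le p-1$ and $\gamma>p-1$ (§6).

The proofs of the analogous results for nonlocal diffusion in [CR], [CCR] and, recently, [Hu] also propagate a small level first and raise it afterwards.

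### What is new

We replace all three stages by one comparison, Step 3 below. To reach distance $R$, we take a profile of *fixed* width $R$ and let only its height grow. The height starts at order $R^{-k}$ and reaches any given level below $1$ by time $\mathcal T(R)+O(1)$, where
$$\mathcal T(R)=\int_{R^{-k}}^{1/2}\frac{dz}{f(z)} .$$
The lower bounds in parts 2 and 3 follow by evaluating this integral. There is no iteration, no separate lifting argument and no case distinction.

Section 2 is the whole proof of Theorem A. Its only tool is the ordinary comparison principle, which [AV] quotes from the literature. For completeness, the Appendix proves the version used here.

Section 3, which is not needed for Theorem A, adds the following result. I have not found it in the literature.

**Theorem B.** *Let $f$ be any reaction as above, and define $r(t)$ by $\mathcal T(r(t))=t$. For every $\omega\in(0,1)$, the bounds (2) hold with $r(t)$ in place of $e^{\sigma_*t}$. They hold as written if and only if*
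$$\int_0^{1/2}\Big(\frac1{f(z)}-\frac1{\lambda z}\Big)\,dz<\infty. \tag{3}$$

Several ideas are borrowed. Steps 1 and 2 are standard comparisons with Barenblatt profiles, close to §3 and Lemma 4.1 of [AV], and we prove them in full. That accelerating solutions follow the reaction ODE is known for other diffusions [HR, He, RT]. For linear diffusion, Henderson [He] multiplies a solution of that ODE by a factor below or above $1$ and uses the monotonicity of $f(z)/z$. We use this monotonicity in the same way.

## 2. Proof of Theorem A

Extend $f$ by zero to $[1,\infty)$ and put $g(z)=f(z)/z$. By concavity, $g$ is nonincreasing on $(0,\infty)$, with $0\le g\le g(0+)=\lambda$. For $w>0$ write
$$Pw=\frac{w_t-\Delta_pw^m}{w}.$$
Then $w$ is a subsolution of (1) if $Pw\le g(w)$, and a supersolution if $Pw\ge g(w)$.

### The formula

Let $q=p/(p-1)$ and $\mu=(mk)^{p-1}$. For $R>0$ define
$$\phi_R(x)=(R^q+|x|^q)^{-k/q}.$$
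This function decreases in $R$, and $\phi_R\le\min\{R^{-k},|x|^{-k}\}$. We have
$$\nabla\phi_R^m=-mk\,(R^q+|x|^q)^{-mk/q-1}|x|^{q-2}x .$$
Since $(p-1)(q-1)=1$ and $(p-1)(mk/q+1)=k/q$, it follows that
$$F(\nabla\phi_R^m)=-\mu\,x\,\phi_R .$$
Taking the divergence, we obtain for $w=A(t)\,\phi_{R(t)}(x)$
$$\boxed{\;Pw=\frac{A'}A-k\theta\,\frac{R'}R+\mu A^{-\gamma}\,(N-k+k\theta),\qquad \theta=\frac{R^q}{R^q+|x|^q}.\;} \tag{4}$$
As $0<\theta\le1$, the factor $N-k+k\theta$ lies between $-k$ and $N$. We use (4) three times.

### Step 1. The upper bound

Choose $A_0>0$ with $u_0\le A_0\phi_1$. Take $R=1$ and
$$A(t)^\gamma=(A_0^\gamma+\mu k/\lambda)\,e^{\gamma\lambda t}-\mu k/\lambda .$$
Then $A'/A=\lambda+\mu kA^{-\gamma}$, so (4) gives $Pw\ge\lambda\ge g(w)$. By comparison,
$$u(x,t)\le A(t)\phi_1(x)\le C\,\big(e^{\sigma_*t}/|x|\big)^{k}.$$
This proves part 1 and the second half of (2).

### Step 2. Diffusion creates a tail with a large coefficient

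Since $u$ is continuous for $t>0$ and not identically zero, we have $u\ge\delta>0$ on some cylinder $\{|x-x_0|\le\rho\}\times[t_0,t_0+\tau]$. Let $\kappa=\gamma\mu(k-N)>0$, and decrease $\tau$ so that $(\kappa\tau)^{1/\gamma}\rho^{-k}\le\delta$. For $s=t-t_0>0$ take
$$w=A\,\phi_R(x-x_0),\qquad A=(\kappa s)^{1/\gamma},\qquad R=\rho\,(s/\tau)^{\mu/\kappa}.$$
Then $A'/A=\mu(k-N)A^{-\gamma}$ and $R'/R=\mu A^{-\gamma}$, so $Pw=0$ by (4). This is a Barenblatt solution, and it is a subsolution of (1).

For $|x-x_0|\ge\rho$ and $0<s\le\tau$ we have
$$w\le(\kappa s)^{1/\gamma}|x-x_0|^{-k}\le\delta .$$
So in this exterior region $w$ starts from zero, and $w\le\delta\le u$ on the lateral boundary. Comparison gives $w\le u$ there. Inside the ball, at $s=\tau$, we have $w\le(\kappa\tau)^{1/\gamma}\rho^{-k}\le\delta\le u$. Thus $w\le u$ on all of $\mathbb R^N$ at $s=\tau$, and by comparison for all $s\ge\tau$.

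Now $A\to\infty$ as $s\to\infty$, and $\phi_R$ decreases in $R$. Hence **for every $M>0$ there are $t_M$ and $R_M$ such that**
$$u(x,t_M)\ge M\phi_R(x-x_0)\qquad\text{for all }x\in\mathbb R^N\text{ and all }R\ge R_M. \tag{5}$$

### Step 3. Fix the width and let the height grow

Fix $0<\omega<b<1$. Choose $M\ge1$ so large that $\mu NM^{-\gamma}\le g(b)/2$. Let $R\ge R_M$ be any constant for which $a_0:=MR^{-k}<b$, and solve
$$\frac{a'}{a}=g(a)-\mu NM^{-\gamma}\Big(\frac{a_0}{a}\Big)^{\gamma},\qquad a(t_M)=a_0. \tag{6}$$
The right side is positive on $[a_0,b]$ and negative at $a=1$. So $a$ exists for all $t\ge t_M$, increases, and passes $b$. Put
$$w=a(t)\,R^k\phi_R(x-x_0)=a(t)\Big(1+\frac{|x-x_0|^q}{R^q}\Big)^{-k/q}\le a(t).$$
Formula (4), with $A=aR^k=Ma/a_0$ and $R'=0$, gives
$$Pw\le\frac{a'}a+\mu NA^{-\gamma}=g(a)\le g(w).$$
By (5), $w\le u$ at time $t_M$. Therefore $w\le u$ for all $t\ge t_M$.

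It remains to see when $a$ reaches $b$. While $a\le b$, equation (6) and the choice of $M$ give
$$a'\ge f(a)\Big(1-\tfrac12(a_0/a)^\gamma\Big).$$
Since $(1-y/2)^{-1}\le1+y$ for $y\in[0,1]$, the time needed is at most
$$\int_{a_0}^b\frac{1+(a_0/z)^\gamma}{f(z)}\,dz\le\int_{R^{-k}}^b\frac{dz}{f(z)}+\frac1{\gamma\,g(b)} .$$
Here we used $a_0\ge R^{-k}$, and $f(z)\ge g(b)z$ for $z\le b$. Thus $a(t)\ge b$ for all $t\ge\mathcal T(R)+K$, with a constant $K>0$ **independent of $R$**.

Choose $\varepsilon>0$ with $b\,(1+(2\varepsilon)^q)^{-k/q}>\omega$. If $R\ge|x_0|/\varepsilon$, then $|x|\le\varepsilon R$ implies $|x-x_0|\le2\varepsilon R$. So for all large $R$,
$$u(x,t)>\omega\qquad\text{whenever }\ |x|\le\varepsilon R\ \text{ and }\ t\ge\mathcal T(R)+K. \tag{7}$$

### Conclusion

*Part 2.* We may assume $0<\sigma<\sigma_*$. Since $f(z)\sim\lambda z$ as $z\to0$, we have $\mathcal T(R)\sim\sigma_*^{-1}\log R$ as $R\to\infty$. Take $R=e^{\sigma t}/\varepsilon$. Then
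$$\mathcal T(R)+K=(\sigma/\sigma_*+o(1))\,t\le t$$
for large $t$. By (7), $u>\omega$ on $\{|x|\le e^{\sigma t}\}$. Since $\omega<1$ is arbitrary and $u\le1$, part 2 follows.

*Part 3.* Here $\sigma_*=1/k$ and $\mathcal T(R)=\log(R^k-1)\le k\log R$. Taking $R=e^{\sigma_*(t-K)}$ in (7) gives the first half of (2). The second half was proved in Step 1. ∎

## 3. General reactions: proof of Theorem B

Differentiating $\mathcal T(r(t))=t$ gives $r'/r=g(r^{-k})/k\in(0,\sigma_*]$. So a bounded shift of $t$ changes $r(t)$ by a bounded factor. The lower bound is therefore (7) with $R=r(t-K)$.

For the upper bound we reverse Step 3. Fix $b\in(0,1/2)$ with $2^{1/m}b<\omega$. Take $A_0$ from Step 1 and put $c=\mu kA_0^{-\gamma}$. For a constant $R$ with $a_0:=A_0R^{-k}<b$, define
$$w=a(t)\big(1+(R^k\phi_1)^m\big)^{1/m},\qquad \frac{a'}a=g(a)+c\Big(\frac{a_0}a\Big)^\gamma,\qquad a(0)=a_0 .$$
Then $w\ge a$ and $w\ge aR^k\phi_1$. In particular $w(\cdot,0)\ge u_0$.

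The functions $w^m$ and $(aR^k\phi_1)^m$ have the same gradient, so the computation behind (4) gives
$$\Delta_pw^m\le\mu k\,(aR^k)^{1-\gamma}\phi_1\le c\,(a_0/a)^\gamma\,w .$$
Hence $Pw\ge g(a)\ge g(w)$, and $u\le w$ by comparison. For $|x|\ge R$ this gives $u\le2^{1/m}a(t)$, which is less than $\omega$ until $a$ reaches $b$.

Since $1/(g+y)\ge1/g-y/g^2$ for $y\ge0$, reaching $b$ takes time at least
$$\int_{a_0}^b\frac{dz}{f(z)}-\frac{c}{\gamma\,g(b)^2}=\mathcal T\big(A_0^{-1/k}R\big)-K',$$
with $K'$ independent of $R$. The choice $R=A_0^{1/k}\,r(t+K')$ proves the upper bound.

It follows that (2) holds as written exactly when $t-\sigma_*^{-1}\log r(t)$ stays bounded as $t\to\infty$. But
$$t-\frac{\log r(t)}{\sigma_*}=\int_{r(t)^{-k}}^{1/2}\Big(\frac1{f(z)}-\frac1{\lambda z}\Big)dz-\frac{\log2}\lambda ,$$
and the integrand is nonnegative. So boundedness is equivalent to (3). ∎

**Examples.** Condition (3) holds whenever $f$ is $C^{1,\alpha}$ near $0$ for some $\alpha>0$. It fails for $f(z)=z-z/L$, where $L=\log(e/z)$. This reaction is admissible, because $f'=1-L^{-1}-L^{-2}$ is decreasing in $z$ and tends to $1$ as $z\to0$. Here $\mathcal T(R)=k\log R+\log\log R+\text{const}$, so the level sets lie at distance comparable to $t^{-1/k}e^{\sigma_*t}$. Thus part 3 of Theorem A does not extend to every reaction allowed in part 2.

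## Appendix. The comparison principle

By a *solution* of (1) we mean a function $u\in C([0,\infty);L^1(\mathbb R^N))$ with $u(0)=u_0$ and $0\le u\le1$ such that:

- $u$ is continuous for $t>0$;
- $\nabla u^m\in L^p(\mathbb R^N\times I)$ for every compact interval $I\subset(0,\infty)$;
- the equation holds in distributions.

References for existence and continuity are collected in [AV, §2.2]. Our proofs apply to any such $u$.

Call $w>0$ a *barrier* on $(t_1,t_2]$ if $w$ and $F(\nabla w^m)$ are $C^1$ on $\mathbb R^N\times(t_1,t_2]$ and, locally uniformly in $t$,
$$w\le C,\qquad |w_t|+|\Delta_pw^m|\le Cw,\qquad \|\nabla w^m(\cdot,t)\|_{L^p}\le C .$$
All the functions $w$ used above are barriers. The first two bounds follow from their formulas. The third holds because $|\nabla w^m|^p=O(|x|^{-k(m+1)})$ and $k>N$. Our subsolutions are also integrable in $x$, again because $k>N$.

**Lemma.** *Let $w$ be a barrier on $(t_1,t_2]$, where $t_1\ge0$.*

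*(a) Let $\Omega$ be $\mathbb R^N$ or the exterior of a closed ball. In the second case, assume that $w\le\delta\le u$ on $\partial\Omega\times(t_1,t_2]$ for some constant $\delta$. Suppose that $w$ is a subsolution, integrable in $x$, and that $\int_\Omega(w-u)_+\,dx\to0$ as $t\downarrow t_1$. Then $w\le u$ in $\Omega\times(t_1,t_2]$.*

*(b) Suppose that $w$ is a supersolution and that $\int_{\mathbb R^N}(u-w)_+\,dx\to0$ as $t\downarrow t_1$. Then $u\le w$ in $\mathbb R^N\times(t_1,t_2]$.*

*Proof.* We use Otto's doubling of the time variable [O].

(a) Let $H_n(z)=\min\{1,(nz-1)_+\}$. Fix $s\in(t_1,t_2)$, write $v=w(\cdot,s)$, and set, for $x\in\Omega$,
$$\eta=H_n(v^m-u^m),\qquad J(x,z)=\int_z^{v(x)}H_n\big(v(x)^m-y^m\big)\,dy .$$
For $t\in(t_1,t_2)$, the function $\eta(\cdot,t)$ vanishes near $\partial\Omega$ and outside a set of finite measure. Extended by zero, it lies in $W^{1,p}\cap L^1$ for a.e. $t$. By density it is an admissible test function.

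The function $J$ is convex in $z$, and $\partial_zJ(x,u)=-\eta$. Hence
$$J(x,u(t))-J(x,u(t-h))\le-\eta(t)\,\big(u(t)-u(t-h)\big).$$
Integrate in $x$, use the equation on $(t-h,t)$, divide by $h$, and let $h\downarrow0$. This gives, in distributions in $t$,
$$\frac d{dt}\int_\Omega J(x,u)\le\int_\Omega \big(F(\nabla u^m)\cdot\nabla\eta-f(u)\eta\big) .$$
Multiplying the inequality for $w$ at time $s$ by the same $\eta$ gives
$$\int_\Omega w_t(x,s)\,\eta\le\int_\Omega\big(-F(\nabla v^m)\cdot\nabla\eta+f(v)\eta\big) .$$

Add the two inequalities. The gradient terms have a nonpositive sum, because $F$ is monotone and $H_n'\ge0$. Also $(f(v)-f(u))\eta\le\lambda(v-u)_+$, because $f'\le\lambda$. As $n\to\infty$, we have $J(x,u)\to(v-u)_+$ and $\eta\to\mathbf 1_{\{v>u\}}$. By dominated convergence, the continuous function
$$D(t,s)=\int_\Omega\big(w(x,s)-u(x,t)\big)_+\,dx$$
satisfies $(\partial_t+\partial_s)D\le\lambda D$ in distributions on $(t_1,t_2)^2$. Mollifying in $(t,s)$ shows that $e^{-\lambda t}D(t,t)$ is nonincreasing. It is nonnegative and tends to $0$ as $t\downarrow t_1$, so it vanishes.

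(b) Repeat the argument on $\mathbb R^N$ with
$$\eta=H_n(u^m-v^m),\qquad J(x,z)=\int_{v(x)}^zH_n\big(y^m-v(x)^m\big)\,dy,\qquad D(t,s)=\int\big(u(x,t)-w(x,s)\big)_+dx .$$
All terms are integrable, because $u(\cdot,t)\in L^1$ and $|w_t(\cdot,s)|\le Cv\le Cu$ on $\{u>v\}$. ∎
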